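# Constraint-coupled convex optimization on time-varying directed networks: convergence without network knowledge, and optimal complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Su asked whether strong convexity can be weakened in constant-step distributed optimization with coupled constraints on directed graphs. We show that no choice of gains makes their dynamics converge for all convex problems. We then give an algorithm that converges for every convex problem with a KKT point, on every uniformly connected sequence of digraphs. It uses one broadcast per iteration, has non-vanishing steps, and needs no global information. It also solves general sums of maximal monotone operators. Finally, we determine the gradient, matrix and communication complexities of the problem on time-varying directed networks up to absolute constants.

## 1. Introduction

There are $n$ agents, and they must solve

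$$\min_x\ F(x)=\sum_{i=1}^n\big(f_i(x_i)+\psi_i(x_i)\big)\quad\text{subject to}\quad \rho(x):=\sum_{i=1}^n(A_ix_i-b_i)=0\in\mathbb R^p.\tag{P}$$

The data with index $i$ are private to agent $i$. Each $f_i$ is convex with $L_i$-Lipschitz gradient. Each $\psi_i$ is proper, closed and convex, for example the indicator of an unbounded local constraint set. All spaces are finite-dimensional. We assume that (P) has a solution $x^*$ with a Lagrange multiplier $\nu^*$, and write $F^*=F(x^*)$.

In each round, messages travel along the edges of a digraph with self-loops. The network is *uniformly connected* if, for some $B$, the union of any $B$ consecutive digraphs is strongly connected.

### Previous results

**Fixed undirected graphs.** Constant-step methods need only convexity [1, 2], and they extend to monotone inclusions [3, 4].

**Directed graphs.** The results I know of for (P) each give up something.

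- *Strong convexity.* Li and Su [1] need it, together with balanced weights, and leave weaker conditions open. Kim and Ahn [5] obtain a dual rate $O(1/k)$ on time-varying digraphs, assuming strong convexity and doubly stochastic weights. Rokade and Kalaimani [6] ask the corresponding question for consensus ADMM.
- *Vanishing steps.* Gu et al. [7] obtain $O(\log k/\sqrt k)$ for compact local sets.
- *Growing inner loops.* Aybat and Yazdandoost Hamedani [8] treat the convex case on time-varying digraphs. They obtain error $O(1/K)$ with order $K\log K$ rounds, by averaging more accurately at each iteration.

**Complexity.** Yarmoshik et al. [9] found the optimal complexity for smooth strongly convex problems with $\psi_i=0$ on fixed undirected graphs. Upper bounds for other classes on such graphs are in [10]. Optimal methods on time-varying graphs are known for unconstrained consensus problems [11].

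### New results

**Theorem A.** *On every uniformly connected network, the algorithm of Section 4 has the following properties.*

1. *Per iteration, each agent computes one gradient and one proximal map, and broadcasts $2p+2$ numbers once. It needs to know only its own data and its current out-degree.*
2. *All step sizes stay bounded away from zero.*
3. *The iterates converge to a solution of (P), and the agents' multiplier estimates converge to a common Lagrange multiplier.*
4. *The running averages satisfy $|F(\bar x^K)-F^*|+\|\rho(\bar x^K)\|=O(1/K)$.*

Theorem 3 proves convergence more generally, for arbitrary private maximal monotone operators.

For the complexity results, put $\mathbf A=\operatorname{diag}(A_i)$ and $\mathbf b=(b_i)_i$. Fix positive bounds

$$L\ge\max_i L_i,\qquad a\ge\max_i\|A_i\|,\qquad \Lambda\ge2\|\nu^*\|,\qquad R\ge\max\{\|x^*\|,\ \|\mathbf Ax^*-\mathbf b\|/a\}.$$

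If all $b_i$ are equal, as they can be in [1], the last condition is just $R\ge\|x^*\|$. Define

$$G=\sqrt n\,a\Lambda,\qquad \operatorname{Err}(x)=F(x)-F^*+\Lambda\|\rho(x)\|.$$

Since $F(x)-F^*\ge-\frac\Lambda2\|\rho(x)\|$, Err bounds both $|F(x)-F^*|$ and $\frac\Lambda2\|\rho(x)\|$.

When every $f_i$ is $\mu$-strongly convex, put $\kappa_f=L/\mu$. Put $\kappa_A=a^2/\mu_A$, where $\mu_A$ is the least positive eigenvalue of $\frac1n\sum_iA_iA_i^\top$. The mixing time $\tau$ is defined in Section 2 and is finite for every uniformly connected network.

**Theorem B.** *Suppose the network mixes in $\tau$ rounds. For any integers $N,K\ge1$, the agents can compute $\bar x$ with*

$$\operatorname{Err}(\bar x)\le\frac{2LR^2}{N^2}+\frac{75\,GR}{K}.\tag{1}$$

*Each agent uses $N$ gradients, $O(K)$ products with $A_i$ or $A_i^\top$, at most $N+K$ proximal maps, and $\tau K$ rounds.*

*For small $\varepsilon$, the three costs in each row below are achieved simultaneously, up to absolute constants. Each is worst-case optimal for linear-span algorithms.*

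| Class and target | Gradients | Matrix products | Rounds |
|---|---|---|---|
| convex, $\operatorname{Err}\le\varepsilon$ | $\sqrt{LR^2/\varepsilon}$ | $GR/\varepsilon$ | $\tau GR/\varepsilon$ |
| strongly convex, $\operatorname{Err}\le\varepsilon$ | $\sqrt{\kappa_f}\log\frac1\varepsilon$ | $G/\sqrt{\mu\varepsilon}$ | $\tau G/\sqrt{\mu\varepsilon}$ |
| strongly convex, $\psi_i=0$, $\lVert x-x^*\rVert^2\le\varepsilon$ | $\sqrt{\kappa_f}\log\frac1\varepsilon$ | $\sqrt{\kappa_f\kappa_A}\log\frac1\varepsilon$ | $\tau\sqrt{\kappa_f\kappa_A}\log\frac1\varepsilon$ |

The last row extends the upper bounds of [9] to time-varying directed networks with no logarithmic loss. Its lower bounds are those of [9]. As usual, lower bounds involving $\log\frac1\varepsilon$ assume that $\kappa_f$ is bounded away from $1$.

**Theorem C.** *For every choice of gains $\alpha,\beta>0$, the dynamics IDEA of [1] has an exponentially divergent trajectory on the directed triangle, for an instance with $f_i=\psi_i=0$, $\|A_i\|\le2$ and a unique solution.*

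### Method and credit

Tracking methods estimate a network average. The tracking error then enters the convergence proof multiplied by the distance to a solution, and strong convexity is used to absorb this product.

We track the *running sum* of the averages in Douglas–Rachford splitting. The error is then multiplied by the fixed-point residual, which the splitting already controls. This makes the network passive, whatever the agents do (Theorem 2).

The ingredients I borrow are Douglas–Rachford splitting on a subspace [12], push-sum [13], higher-order dynamic consensus [14], the virtual iterates of error-feedback analysis (as in [11]), Nesterov acceleration [15] and sliding [16]. The self-tuned gain is in the spirit of AdaGrad.

## 2. Networks

Let $\mathcal E=(\mathbb R^p)^n$. Matrices of size $n\times n$ act blockwise on $\mathcal E$. Put

$$P=\tfrac1n\mathbf 1\mathbf 1^\top,\qquad Q=I-P,\qquad J=P-Q.$$

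The range $V$ of $P$ consists of consensus vectors, and $V^\perp$ consists of zero-sum vectors. The map $J$ is an isometry.

In iteration $k$ the network applies a matrix $C_k$ with $\mathbf 1^\top C_k=\mathbf 1^\top$. Put $\Phi_{k,j}=C_{k-1}\cdots C_j$ and $D_{k,j}=\operatorname{diag}(\Phi_{k,j}\mathbf 1)$. We require these diagonals to be positive. Define

$$\gamma_m=\sup_{0\le l\le j}\big\|D_{j+m,l}^{-1}\Phi_{j+m,j}-P\big\|,\qquad \Gamma=\sum_{m\ge1}m\gamma_m,\qquad \omega=\sup_{k\ge l}\|D_{k,l}\|\in[1,n].$$

*Push-sum weights* use one round per iteration: each agent divides its message equally among its out-neighbours, itself included. The next estimate is standard [13].

**Lemma 1.** *For push-sum weights on a uniformly connected network, $\gamma_m$ decays geometrically. In particular $\Gamma<\infty$.*

*Proof.* Let $\delta=n^{-nB}$. The set of agents reached from a given agent grows every $B$ rounds until it contains all agents. So every product of $nB$ consecutive matrices has entries at least $\delta$, and it contracts zero-sum vectors in $\ell_1$ by the factor $1-\delta$.

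This bound and the self-loops give $D_{k,l}\succeq\delta I$. Each column of $D_{k,l}P$ is a convex combination of the columns of $\Phi_{k,j}$ when $l\le j\le k$. Hence $\gamma_m\le2\sqrt n\,\delta^{-1}(1-\delta)^{\lfloor m/(nB)\rfloor}$. ∎

The network **mixes in $\tau$ rounds** if the agents can apply such matrices $C_k$, using $\tau$ rounds for each, with $\omega\gamma_m\le2^{-m}$ for all $m\ge1$. Then $\Gamma\le2$. There are three standard cases.

- If single push-sum rounds give $\omega\gamma_m\le cq^m$ with $c\ge1$, grouping rounds gives $\tau=\lceil\log(2c)/\log(1/q)\rceil$.
- Time-varying doubly stochastic weights with $\|W_t-P\|\le1-1/\chi$ give $\tau=\lceil\chi\rceil$.
- A fixed undirected graph with Laplacian condition number $\chi$ gives $\tau=O(\sqrt\chi)$, by Chebyshev acceleration.

## 3. A passive protocol

Choose $\ell\in\mathcal E$ and $h\in V^\perp$, both zero unless stated otherwise. Set

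$$w^0=\ell+h,\qquad s^{-1}=h,\qquad u^0=v^0=y^0=0,\qquad \phi^0=\mathbf 1\in\mathbb R^n.$$

In iteration $k$, agent $i$ splits $w_i^k=\lambda_i^k+g_i^k$ in any way it likes. In our applications $\lambda_i^k$ is a multiplier estimate and $g_i^k$ is a local constraint slack. The agents then compute

$$\begin{aligned}
&s^k=g^k-\lambda^k,\qquad d^k=s^k-s^{k-1},\\
&v^{k+1}=C_k(v^k+d^k),\qquad u^{k+1}=C_ku^k+v^{k+1},\qquad \phi^{k+1}=C_k\phi^k,\\
&y_i^{k+1}=u_i^{k+1}/\phi_i^{k+1},\qquad w^{k+1}=w^k-\eta\,(\lambda^k+y^{k+1}-y^k).
\end{aligned}\tag{2}$$

The three products with $C_k$ use a single exchange. For the analysis, define

$$r^k=Q\lambda^k+Pg^k,\qquad e^k=y^k-P\sum_{j<k}s^j,\qquad \hat w^k=w^k+\eta e^k.$$

The residual $r^k$ vanishes exactly when the $\lambda_i^k$ agree and the $g_i^k$ sum to zero. For a sequence $z$, write $\|z\|_K^2=\sum_{k<K}\|z^k\|^2$.

**Theorem 2.** *Let $0<\eta\le\frac12$ and $18\eta\Gamma\le1$. Take any $\lambda^\circ\in V$ and $g^\circ\in V^\perp$, and put $w^\circ=\lambda^\circ+g^\circ$. For every sequence of splittings and every $K$,*

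$$\sum_{k<K}\langle g^k-g^\circ,\lambda^k-\lambda^\circ\rangle+\frac14\|r\|_K^2+\frac{\|\hat w^K-w^\circ\|^2}{2\eta}\le\frac{\|w^0-w^\circ\|^2}{2\eta}+\frac{\|Q\ell\|^2}{32}.$$

*Proof.* **Algebra.** Comparing components in $V$ and $V^\perp$ gives $r^k=\lambda^k+Ps^k$ and $s^k=J(2r^k-w^k)$. Therefore

$$\lambda^k+y^{k+1}-y^k=r^k+e^{k+1}-e^k,\tag{3}$$

and so $\hat w^{k+1}=\hat w^k-\eta r^k$, with $\hat w^0=w^0$.

Put $\lambda'=\lambda^k-\lambda^\circ$ and $g'=g^k-g^\circ$. Then $r^k=Q\lambda'+Pg'$ and $w^k-w^\circ-r^k=P\lambda'+Qg'$. The inner product of these two vectors is $\langle g',\lambda'\rangle$. Expanding a square gives

$$\|\hat w^k-\eta r^k-w^\circ\|^2=\|\hat w^k-w^\circ\|^2-2\eta\langle g',\lambda'\rangle-\eta(2-\eta)\|r^k\|^2-2\eta^2\langle r^k,e^k\rangle.\tag{4}$$

**Tracking error.** By induction, $u^k=\sum_{j<k}(k-j)\Phi_{k,j}d^j$. Since $Ps^{-1}=0$, we also have $P\sum_{j<k}s^j=\sum_{j<k}(k-j)Pd^j$. Thus

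$$e^k=\sum_{j<k}(k-j)\big(D_{k,0}^{-1}\Phi_{k,j}-P\big)d^j.$$

The matrix in the term $j=0$ annihilates $V$. We may therefore replace $d$ by $\tilde d$, where $\tilde d^0=d^0+Pw^0$ and $\tilde d^j=d^j$ for $j\ge1$. Young's convolution inequality gives

$$\|e\|_{K+1}\le\Gamma\|\tilde d\|_K.\tag{5}$$

**Closing the loop.** From $s^k=J(2r^k-w^k)$ and (3),

$$\tilde d^0=2Jr^0+Q\ell,\qquad Jd^k=2r^k-(2-\eta)r^{k-1}+\eta(e^k-e^{k-1})\quad(k\ge1).$$

Hence $\|\tilde d\|_K\le4\|r\|_K+2\eta\|e\|_K+\|Q\ell\|$. With (5) and $\eta\Gamma\le1/18$, this yields

$$\eta\|e\|_K\le\tfrac14\|r\|_K+\tfrac1{16}\|Q\ell\|.\tag{6}$$

Sum (4) over $k<K$ and divide by $2\eta$. The coefficient of $\|r\|_K^2$ is $1-\eta/2\ge\frac34$. The error term is at most

$$\eta\|r\|_K\|e\|_K\le\tfrac9{32}\|r\|_K^2+\tfrac1{32}\|Q\ell\|^2.$$

The theorem follows. ∎

## 4. Convergence without network knowledge

Let $T_i$ be a maximal monotone operator in the variables $(x_i,\lambda_i)$. We seek $x$, $\lambda\in V$ and $g\in V^\perp$ with

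$$(-\nabla f_i(x_i),\,g_i)\in T_i(x_i,\lambda_i)\quad\text{for all }i.\tag{M}$$

This covers three problems.

- With $T_i(x_i,\lambda_i)=(\partial\psi_i(x_i)+A_i^\top\lambda_i,\ b_i-A_ix_i)$, it is the KKT system of (P).
- With the saddle operator of $\psi_i(x_i)+\langle\lambda_i,c_i(x_i)\rangle$ on $\lambda_i\ge0$, it is the KKT system for the constraint $\sum_ic_i(x_i)\le0$, where the $c_i$ have finite convex components.
- With no $x_i$, it is $0\in\sum_iT_i(\nu)$. This includes consensus optimization with private nonsmooth terms and private constraints.

**Local step.** Agent $i$ fixes a matrix $M_i\succ0$ with $M_i\succeq L_iI$, starts from any $x_i^0$, and computes the resolvent step

$$\big(M_i(x_i^k-x_i^{k+1})-\nabla f_i(x_i^k),\ g_i^k\big)\in T_i(x_i^{k+1},\lambda_i^k),\qquad \lambda_i^k+g_i^k=w_i^k.\tag{7}$$

It has a unique solution by Minty's theorem. For (P), take $M_i=\alpha_i^{-1}I-A_i^\top A_i$ with $\alpha_i^{-1}>L_i+\|A_i\|^2$. Then (7) is explicit:

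$$x_i^{k+1}=\operatorname{prox}_{\alpha_i\psi_i}\!\Big(x_i^k-\alpha_i\big[\nabla f_i(x_i^k)+A_i^\top(w_i^k+A_ix_i^k-b_i)\big]\Big),\qquad g_i^k=b_i-A_ix_i^{k+1}.$$

**Network step.** Run (2) with push-sum weights and $\ell=h=0$. In place of $\eta$, agent $i$ uses

$$\eta_i^k=\min\Big\{\min_{j\to i}\eta_j^{k-1},\ \Big(2+\sum_{t\le k}\|d_i^t\|^2\Big)^{-1}\Big\},\qquad \eta_i^{-1}=\tfrac12.\tag{8}$$

The inner minimum is over the in-neighbours of $i$ in round $k$, including $i$.

**Theorem 3.** *Suppose the network is uniformly connected and (M) has a solution. Then $\inf_{i,k}\eta_i^k>0$, and $(x^k,\lambda^k,g^k)$ converges to a solution of (M). For (P), the average $\bar x^K=\frac1K\sum_{k=1}^Kx^k$ satisfies*

$$|F(\bar x^K)-F^*|+\|\rho(\bar x^K)\|=O(1/K).$$

*The same holds if (8) is replaced by a constant $\eta$ as in Theorem 2.*

This contains Theorem A.

*Proof.* **Step 1: the local inequality.** Let $M=\operatorname{diag}(M_i)$. Consider two instances of (7), and denote differences between them by $\Delta$. Write $x$ for the input and $x^+$ for the output. Cocoercivity of the gradients gives

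$$\langle\Delta\nabla f,\Delta x^+\rangle\ge-\tfrac14\|\Delta x^+-\Delta x\|_M^2.$$

Monotonicity of the $T_i$ then gives

$$\langle\Delta g,\Delta\lambda\rangle\ge\tfrac12\|\Delta x^+\|_M^2-\tfrac12\|\Delta x\|_M^2+\tfrac14\|\Delta x^+-\Delta x\|_M^2.\tag{9}$$

A solution $(x^*,\lambda^*,g^*)$ of (M) is an instance with $x^+=x=x^*$ and $w^*=\lambda^*+g^*$. Hence

$$\sigma_k:=\langle g^k-g^*,\lambda^k-\lambda^*\rangle-\tfrac12\|x^{k+1}-x^*\|_M^2+\tfrac12\|x^k-x^*\|_M^2\ \ge\ \tfrac14\|x^{k+1}-x^k\|_M^2.$$

Next apply (9) to consecutive iterations, for which $\|d^k\|^2=\|\Delta w\|^2-4\langle\Delta g,\Delta\lambda\rangle$. Telescoping gives

$$S_K:=\sum_{k\le K}\|d^k\|^2\le\|d^0\|^2+2\|x^1-x^0\|_M^2+\sum_{k<K}\|w^{k+1}-w^k\|^2.\tag{10}$$

Put $E_k=\|e^k\|^2+\|e^{k+1}\|^2$. Neither (3) nor (5) depends on the gains, and here $\tilde d=d$. So

$$\sum_{k<K}E_k\le2\Gamma^2S_K.\tag{11}$$

**Step 2: unequal gains.** Put

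$$H_k=\operatorname{diag}(\eta_i^k),\qquad \eta_k=\max_i\eta_i^k,\qquad \delta_k=\eta_k-\eta_{k+nB}.$$

The sequence $\eta_k$ is nonincreasing, so $\sum_k\delta_k<\infty$. The smallest gain reaches every agent within $nB$ rounds. Thus every $\eta_i^k$, and also $\eta_{k+1}$, lies in $[\eta_k-\delta_k,\eta_k]$.

Now let $\hat w^k=w^k+\eta_ke^k$. By (3), $\hat w^{k+1}=\hat w^k-\eta_kr^k+\pi^k$, where

$$\pi^k=(\eta_kI-H_k)(r^k-e^k)+(\eta_{k+1}I-H_k)e^{k+1},\qquad \|\pi^k\|^2\le3\delta_k^2(\|r^k\|^2+E_k).$$

Since $\delta_k\le\eta_k$, Young's inequality gives, for every $z$,

$$\|z+\pi^k\|^2\le(1+6\delta_k)\Big(\|z\|^2+\tfrac{\eta_k}2(\|r^k\|^2+E_k)\Big).$$

Take $z=\hat w^k-\eta_kr^k-w^*$ and apply (4) with $\eta=\eta_k\le\frac12$. The last two terms of (4) are at most $-\eta_k\|r^k\|^2+\frac{\eta_k}2E_k$. Therefore $U_k=\|\hat w^k-w^*\|^2+\eta_k\|x^k-x^*\|_M^2$ satisfies

$$U_{k+1}\le(1+6\delta_k)\Big(U_k-\tfrac{\eta_k}2\|r^k\|^2-2\eta_k\sigma_k+\eta_kE_k\Big).\tag{12}$$

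Let $\Pi=\prod_k(1+6\delta_k)<\infty$. Dividing (12) by the partial products and summing gives

$$\sum_{k<K}\eta_k\big(\tfrac12\|r^k\|^2+2\sigma_k\big)\le\Pi\Big(U_0+\sum_{k<K}\eta_kE_k\Big).\tag{13}$$

**Step 3: the gains do not vanish.** Suppose $S_K\to\infty$. Then the sum in (8) diverges for some agent, so $\eta_k\to0$. By (11), $\sum_{k<K}\eta_kE_k=o(S_K)$. By (3) and (13),

$$\sum_{k<K}\|w^{k+1}-w^k\|^2\le3\sum_{k<K}\eta_k^2(\|r^k\|^2+E_k)=o(S_K).$$

This contradicts (10). Hence $S_\infty<\infty$. It follows that $\eta_i^k\ge1/(2+S_\infty)$ and $\sum_kE_k<\infty$.

For a constant gain, (12) holds with $\delta_k=0$. In that case Theorem 2 and $\sigma_k\ge0$ bound $\|r\|_K$ uniformly, and (6) gives $\sum_kE_k<\infty$.

**Step 4: convergence.** By (12) and (13), $U_k$ converges for every choice of solution, and $\sum_k(\|r^k\|^2+\sigma_k)<\infty$. So $(x^k,w^k)$ is bounded, while $r^k$, $e^k$ and $x^{k+1}-x^k$ tend to zero. Also

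$$\lambda^k=Pw^k-Jr^k,\qquad g^k=Qw^k+Jr^k.$$

Let $(x^\infty,w^\infty)$ be a cluster point. The graphs of the $T_i$ are closed, so (7) shows that $(x^\infty,Pw^\infty,Qw^\infty)$ solves (M). For this solution, $U_k$ tends to zero along a subsequence, and hence along the whole sequence. This proves convergence.

**Step 5: the rate.** For (P), the step (7) says that

$$M(x^k-x^{k+1})-\nabla f(x^k)-\mathbf A^\top\lambda^k\in\partial\psi(x^{k+1}),$$

where $f=\sum_i f_i$ and $\psi=\sum_i\psi_i$. Convexity and the descent lemma give

$$0\le F(x^{k+1})-F^*+\langle\lambda^*,\mathbf Ax^{k+1}-\mathbf b\rangle\le\sigma_k.$$

By Jensen's inequality, the same Lagrangian gap at $\bar x^K$ is $O(1/K)$.

We have $\eta_kr^k=\hat w^k-\hat w^{k+1}+\pi^k$ and $\sum_k\|\pi^k\|<\infty$. So $\sum_k\eta_kr^k$ has bounded partial sums. Since $1/\eta_k$ is monotone and bounded, Abel summation shows the same for $\sum_kr^k$.

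Every block of $Pr^k$ equals $-\rho(x^{k+1})/n$. Hence $\|\rho(\bar x^K)\|=O(1/K)$, and the objective bound follows. ∎

## 5. The upper bounds in Theorem B

In this section each $C_k$ costs $\tau$ rounds, $\Gamma\le2$, and $\eta=1/36$.

### 5.1 One stage

A stage has inputs $x^0$, $\ell$, $h\in V^\perp$, $N$ and $K$. It builds a piecewise constant path $x(t)$ on $[0,1)$ using two partitions:

- communication cells $I_k=[k/K,(k+1)/K)$, for $0\le k<K$;
- gradient cells $I'_j=[t_{j-1},t_j)$, for $1\le j\le N$, where $t_j=\frac{j(j+1)}{N(N+1)}$.

Put $\theta_j=t_j-t_{j-1}$, $\beta=4L/N^2$ and $M=a^2I-\mathbf A^\top\mathbf A\succeq0$. Note that $L\theta_j^2/t_j\le\beta$.

Let $\xi^{k+1}$, $z^j$ and $\bar x^j$ be the means of $x(t)$ over $I_k$, $I'_j$ and $[0,t_j)$ respectively. Set $\xi^0=z^0=\bar x^0=x^0$ and

$$\tilde x^j=(t_{j-1}\bar x^{j-1}+\theta_jz^{j-1})/t_j.$$

For $t\in I_k\cap I'_j$, let $x(t)$ minimize

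$$\psi(x)+\langle\nabla f(\tilde x^j),x\rangle+\frac{\beta}{2\theta_j}\|x-z^{j-1}\|^2+\frac12\|w^k+\mathbf Ax-\mathbf b\|^2+\frac12\|x-\xi^k\|_M^2.$$

The last two terms equal $\langle\mathbf A^\top(w^k+\mathbf A\xi^k-\mathbf b),x\rangle+\frac{a^2}2\|x-\xi^k\|^2$ plus a constant. So each minimization is one local proximal map.

At the end of $I_k$, run (2) with $g^k=\mathbf b-\mathbf A\xi^{k+1}$ and $\lambda^k=w^k-g^k$. The stage outputs $\bar x=\bar x^N$ and $\bar\lambda=\frac1K\sum_{k<K}\lambda^k$. Its costs are those stated after (1).

**Lemma 4.** *Put $g^*=\mathbf b-\mathbf Ax^*\in V^\perp$ and $\bar\beta=2L/N^2+a^2/(2K)$. For all $x\in\operatorname{dom}F$ and $\lambda^\circ\in V$,*

$$\begin{aligned}
F(\bar x)-F(x)&+\langle\lambda^\circ,\mathbf A\bar x-\mathbf b\rangle-\langle\bar\lambda,\mathbf A(x-x^*)\rangle+\frac{18}K\|\hat w^K-\lambda^\circ-g^*\|^2\\
&\le\bar\beta\|x^0-x\|^2+\frac{37}K\big(\|\ell-\lambda^\circ\|^2+\|h-g^*\|^2\big).
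\end{aligned}$$

*Proof.* On $I_k$ put $g(t)=\mathbf b-\mathbf Ax(t)$ and $\lambda(t)=w^k-g(t)$. The optimality condition for $x(t)$ gives

$$\begin{aligned}
&\psi(x(t))-\psi(x)+\langle\nabla f(\tilde x^j)+\mathbf A^\top\lambda(t),\,x(t)-x\rangle\\
&\quad\le\frac\beta{2\theta_j}\Big(\|z^{j-1}-x\|^2-\|x(t)-x\|^2-\|x(t)-z^{j-1}\|^2\Big)+\frac12\Big(\|\xi^k-x\|_M^2-\|x(t)-x\|_M^2\Big).
\end{aligned}$$

Integrate over $[0,1)$. Apply Jensen's inequality to the first bracket on each gradient cell, and to the second bracket on each communication cell. Both telescope, so the integral of the right side is at most

$$\bar\beta\|x^0-x\|^2-\frac\beta2\sum_j\|z^j-z^{j-1}\|^2.$$

Since $\bar x^j-\tilde x^j=\theta_j(z^j-z^{j-1})/t_j$, smoothness and convexity of $f$ give

$$t_jf(\bar x^j)\le t_{j-1}f(\bar x^{j-1})+\theta_j\big[f(x)+\langle\nabla f(\tilde x^j),z^j-x\rangle\big]+\frac\beta2\|z^j-z^{j-1}\|^2.$$

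Sum over $j$, combine with the integrated inequality, and use $\int\psi(x(t))\,dt\ge\psi(\bar x)$. We obtain

$$F(\bar x)-F(x)+\int_0^1\langle\lambda(t),\mathbf A(x(t)-x)\rangle\,dt\le\bar\beta\|x^0-x\|^2.$$

The integrand equals

$$-\langle\lambda(t)-\lambda^\circ,g(t)-g^*\rangle-\langle\lambda^\circ,g(t)\rangle-\langle\lambda(t),\mathbf A(x-x^*)\rangle.$$

The function $g\mapsto\langle w^k-g-\lambda^\circ,g-g^*\rangle$ is concave, and $g^k$ is the mean of $g(t)$ on $I_k$. Hence

$$\int_0^1\langle\lambda(t)-\lambda^\circ,g(t)-g^*\rangle\,dt\le\frac1K\sum_{k<K}\langle\lambda^k-\lambda^\circ,g^k-g^*\rangle.$$

Now apply Theorem 2 with $1/(2\eta)=18$, and use $\|Q\ell\|\le\|\ell-\lambda^\circ\|$. ∎

### 5.2 The convex case

Suppose $\|x^0-x^*\|\le R$ and $\|h-g^*\|\le aR$. This holds for $x^0=0$ and $h=0$.

Run a stage with $\ell=0$, after multiplying $\mathbf A,\mathbf b,h,a$ by $c$, where $c^2=\sqrt n\Lambda/(aR)$. In Lemma 4 take $x=x^*$ and $\lambda^\circ=\mathbf 1\otimes\nu/c$, and maximize over $\|\nu\|\le\Lambda$. This gives

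$$\operatorname{Err}(\bar x)\le\frac{2LR^2}{N^2}+\frac{37.5\,c^2a^2R^2+37\,n\Lambda^2/c^2}{K}\le\frac{2LR^2}{N^2}+\frac{75\,GR}K.$$

This proves (1) and the first row.

### 5.3 The strongly convex case

To restart, we must improve $h$ while keeping its sum exactly zero.

**Lemma 5.** *Given $\bar x$ and $h\in V^\perp$, the agents can compute in $8\tau$ rounds a vector $h^+\in V^\perp$ with*

$$\|h^+-g^*\|\le\tfrac54a\|\bar x-x^*\|+\tfrac14\|h-g^*\|.$$

*Proof.* Let $\Phi$ and $\Phi'$ be the products over two successive blocks of four iterations. Put $D=\operatorname{diag}(\Phi\mathbf 1)$ and $E=D^{-1}\Phi-P$, and define $D',E'$ likewise. Then $\|E\|,\|E'\|\le1/(16\omega)$ and $\|\Phi'\|\le2\omega$.

The operator $Z=(I-\Phi')(I-D^{-1}\Phi)$ has range in $V^\perp$. Moreover $Z-Q=-E-D'E'Q+\Phi'E$, so $\|Z-Q\|\le\frac14$.

Put $\bar g=\mathbf b-\mathbf A\bar x$ and $h^+=h+Z(\bar g-h)$. Then

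$$h^+-g^*=Q(\bar g-g^*)+(Z-Q)(\bar g-h),$$

and the bound follows. ∎

Run the stage of Section 5.2 with $N=\lceil15\sqrt{\kappa_f}\rceil$ and $K=\lceil7500\,G/(\mu R)\rceil$. Strong convexity of the Lagrangian gives

$$\tfrac\mu2\|\bar x-x^*\|^2\le\operatorname{Err}(\bar x)\le\mu R^2/50.$$

So $\|\bar x-x^*\|\le R/5$, and Lemma 5 gives $\|h^+-g^*\|\le aR/2$. We may therefore restart from $(\bar x,h^+)$ with $R$ halved.

Stop after the first stage with $\mu R^2/50\le\varepsilon$. There are $O(\log\frac1\varepsilon)$ stages, and the values of $K$ sum to $O(G/\sqrt{\mu\varepsilon}+\log\frac1\varepsilon)$. This proves the second row.

### 5.4 The smooth strongly convex case

Let $\psi=0$ and $\kappa=\sqrt{\kappa_f\kappa_A}$. Rescale the constraint so that $a^2=\mu\kappa$. Then $\mu_A=L/\kappa$. Define

$$\mathcal M=\{\lambda\in V:\mathbf A^\top\lambda=-\nabla f(x^*)\},\qquad \Psi=a^2\|x^0-x^*\|^2+\operatorname{dist}(\ell,\mathcal M)^2+\|h-g^*\|^2.$$

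Take $K=\lceil c_1\kappa\rceil$, with an absolute constant $c_1\ge4$ chosen below. Take $N=\lceil\sqrt{4LK/a^2}\rceil=O(\sqrt{\kappa_f})$. Then $\bar\beta\le a^2/K\le L/4$.

Let $\lambda^*$ be the point of $\mathcal M$ nearest to $\ell$, and put $q=\mathbf A^\top(\bar\lambda-\lambda^*)$. Apply Lemma 4 with $\lambda^\circ=\lambda^*$ and $x=x^*-q/(2L)$. We have

$$\begin{aligned}
F(\bar x)-F^*+\langle\lambda^*,\mathbf A\bar x-\mathbf b\rangle&\ge\tfrac\mu2\|\bar x-x^*\|^2,\\
F(x)-F^*+\langle\bar\lambda,\mathbf A(x-x^*)\rangle&\le\tfrac L2\|x-x^*\|^2+\langle q,x-x^*\rangle=-\tfrac3{8L}\|q\|^2,\\
\bar\beta\|x^0-x\|^2&\le\tfrac{2a^2}K\|x^0-x^*\|^2+\tfrac1{8L}\|q\|^2.
\end{aligned}$$

Consequently

$$\frac\mu2\|\bar x-x^*\|^2+\frac{\|q\|^2}{4L}+\frac{18}K\|\hat w^K-\lambda^*-g^*\|^2\le\frac{37\Psi}K.$$

The first two terms show that $a^2\|\bar x-x^*\|^2$ and $\|q\|^2/\mu_A$ are $O(\Psi/c_1)$. Since $Q\bar\lambda=Q(w^0-\hat w^K)/(\eta K)$, the third term shows that $\|Q\bar\lambda\|^2=O(\Psi/K^2)$.

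By the definition of $\mu_A$, and since $\kappa_A\le\kappa^2$,

$$\begin{aligned}
\operatorname{dist}(\bar\lambda,\mathcal M)^2&\le\|Q\bar\lambda\|^2+\|\mathbf A^\top(P\bar\lambda-\lambda^*)\|^2/\mu_A\\
&\le(1+2\kappa_A)\|Q\bar\lambda\|^2+2\|q\|^2/\mu_A=O(\Psi/c_1).
\end{aligned}$$

Lemma 5 gives $\|h^+-g^*\|^2\le\Psi/8+O(\Psi/c_1)$. All implied constants are absolute. For large enough $c_1$, restarting from $(\bar x,\bar\lambda,h^+)$ therefore halves $\Psi$. This proves the third row, with no rank assumption on the constraints.

## 6. The lower bounds in Theorem B

We use the linear-span model, as in [9]. Agent $i$ holds a primal subspace $X_i$ and a subspace $Y_i\subset\mathbb R^p$. Initially $X_i=\{0\}$ and $Y_i=\operatorname{span}(b_i)$.

- A gradient or proximal step adds to $X_i$ the oracle's value at a point of $X_i$.
- A matrix step adds $A_iX_i$ to $Y_i$, or $A_i^\top Y_i$ to $X_i$.
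- A round adds $Y_j$ to $Y_i$ for each current edge $j\to i$.

The output must satisfy $x_i\in X_i$.

The gradient bounds in the first two rows are Nesterov's [15], applied with $\mathbf A=0$, $\mathbf b=0$ and $\psi=0$.

The last row follows from [9, Theorem 2]. On suitable fixed undirected graphs with condition number $\chi$, that theorem requires order $\sqrt{\kappa_f}$ gradients, $\sqrt{\kappa_f\kappa_A}$ matrix products and $\sqrt{\chi\kappa_f\kappa_A}$ rounds, each times $\log\frac1\varepsilon$. These graphs mix in $O(\sqrt\chi)$ rounds.

We now prove the remaining four bounds by a chain construction in the style of [15, 17].

**Network.** We use the rotating stars of [11]. Let $n=3n'$, and divide the agents into an odd group, an even group and relays, each of size $n'$. Each round's graph is a star, whose centre cycles through the relays.

If $\mathcal L_t$ is the Laplacian of the star, then $W_t=I-\mathcal L_t/n$ satisfies $\|W_t-P\|\le1-1/n$. So the network mixes in $\tau=n$ rounds.

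Information held only by one group cannot reach the other group in the next $n'$ rounds. Indeed, in each of those rounds the centre is a relay that has not yet received it.

**Instance.** Let $p=m$. Write $\mathbf e_1,\dots,\mathbf e_m$ for the standard basis, and set $\mathbf e_{m+1}=0$. For an agent in the odd (even) group, $A_i$ has the columns $\frac a{\sqrt2}(\mathbf e_j-\mathbf e_{j+1})$ with $j$ odd (even). These columns are orthogonal, so $\|A_i\|\le a$. Relays have $A_i=0$. For $c>0$ and $\mu\ge0$, set

$$f_i=\tfrac\mu2\|x_i\|^2,\qquad \psi_i=0,\qquad b_i=\frac{an'c}{\sqrt2\,n}\,\mathbf e_1.$$

A solution has every variable of the two groups equal to $c$, and relay variables equal to zero. A multiplier is $\nu_j^*=-\sqrt2\mu c(m+1-j)/a$. Thus

$$\|x^*\|^2=n'mc^2,\qquad \|\nu^*\|\le\sqrt2\mu cm^{3/2}/a.$$

Let $j$ be the largest coordinate that is nonzero in some $Y_i$. It can increase only by one, through matrix steps at an agent that owns column $j$ and has received coordinate $j$. For $j\ge2$, coordinate $j$ first appears in the other group.

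Hence all variables of column $m$ remain zero until at least $m$ matrix steps and $(m-1)\tau/3$ rounds have been used. While they are zero, the coordinates of $\rho(x)$ sum to $-an'c/\sqrt2$. Therefore

$$\operatorname{Err}(x)\ge\frac{\Lambda an'c}{\sqrt{2m}}-\frac\mu2n'mc^2.$$

For $\mu=0$, choose $c=R/\sqrt{n'm}$. Then $\operatorname{Err}(x)\ge GR/(\sqrt6\,m)$.

For $\mu>0$, choose $c=a\Lambda/(2\sqrt2\mu m^{3/2})$. Then $2\|\nu^*\|\le\Lambda$ and $\operatorname{Err}(x)\ge G^2/(16\mu m^2)$. Also $\|x^*\|\le R$ for large $m$.

In each case, take the largest $m$ for which the lower bound exceeds $\varepsilon$. This completes the proof of Theorem B. ∎

## 7. Proof of Theorem C

With $f=0$ and $\mathbf b=0$, IDEA is the linear system

$$\dot x=-\mathbf A^\top(\alpha\lambda+\mathbf Ax-z),\qquad \dot\lambda=\mathbf Ax-z-\beta\mathcal L\lambda,\qquad \dot z=\alpha\beta\mathcal L\lambda,$$

started with $\sum_jz_j=0$. On the directed triangle, $(\mathcal L\lambda)_j=\lambda_j-\lambda_{j-1}$ for $j\in\mathbb Z/3$. Let each $x_j$ be scalar, and for $0<\epsilon<1$ let

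$$A_j=\big(1,\ \sqrt2\,\epsilon\cos\tfrac{2\pi j}3,\ \sqrt2\,\epsilon\sin\tfrac{2\pi j}3\big)^\top.$$

These vectors are independent, so $x=0$ is the only feasible point.

Put $\zeta=e^{2\pi\mathrm i/3}$, $l_m=\beta(1-\zeta^{-m})$ and $(c_0,c_1,c_2)=(\epsilon,1,\epsilon)$. Use the orthonormal basis $u_0=(0,1,\mathrm i)^\top/\sqrt2$, $u_1=(1,0,0)^\top$, $u_2=\overline{u_0}$. Then $\zeta^jA_j=\sum_mc_m\zeta^{jm}u_m$. Try

$$x_j=e^{st}\zeta^j,\qquad (\lambda_j,z_j)=e^{st}\sum_{m=0}^2\frac{c_m\zeta^{jm}}{s^2+l_ms+\alpha l_m}\,(s\,u_m,\ \alpha l_m\,u_m).$$

The equations for $\lambda$ and $z$ hold. Also $\sum_jz_j=0$, because $l_0=0$. The equation for $x$ reduces to

$$1+\sum_mc_m^2Y_m(s)=0,\qquad Y_m(s)=\frac{s+l_m+\alpha}{s^2+l_ms+\alpha l_m}.$$

With $s=\epsilon\sigma$, this becomes

$$\sigma^2\big(1+Y_1(\epsilon\sigma)+\epsilon^2Y_2(\epsilon\sigma)\big)+\alpha+\epsilon\sigma=0.$$

At $\epsilon=0$ it reads $\sigma^2(1+1/\alpha+1/l_1)=-\alpha$. Since $l_1$ is not real, there is a simple root with positive real part. By the implicit function theorem, such a root persists for small $\epsilon>0$.

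The real part of the corresponding solution is an admissible trajectory with $\|x(t)\|^2=\frac32e^{2t\operatorname{Re}s}\to\infty$. ∎

## 8. Scope

The constant in Theorem A depends on the instance and the network, and is not claimed to be optimal. The methods of Theorem B use the stated problem bounds and $\tau$. The analysis assumes exact arithmetic and reliable delivery along existing edges. The running sums $u^k$ and $y^k$ can grow linearly in $k$; all other state variables in Theorem 3 stay bounded.
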